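\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{pr}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newcommand\q{\mathbb{Q}}
\newcommand\z{\mathbb{Z}}
\newcommand\ql{\mathbb{Q}_l}
\newcommand\ph{{}^pH}
\newcommand\pt{{}^p\tau}
\newcommand\tw[1]{\langle #1\rangle}
\newcommand\cc{\mathcal{C}}
\newcommand\cf{\mathcal{C}^{\flat}}
\newcommand\cs{\mathcal{C}^{\sharp}}
\newcommand\nn{\mathcal{N}}
\newcommand\kk{\mathcal{K}}
\DeclareMathOperator\ch{Ch}
\DeclareMathOperator\homm{Hom}
\DeclareMathOperator\enn{End}
\DeclareMathOperator\spe{Spec}
\numberwithin{equation}{section}

\begin{document}

\title{On detecting Chow weights by perverse sheaves\\ in mixed characteristic,\\ and the lowest negative $K$-groups}
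\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bondarko and Luzgarev conjectured that the Chow weights of a motive over an excellent scheme $X$ can be read off from perverse $l$-adic cohomology. They proved this for the two lowest weights allowed by dimension when $X$ is a variety. We prove it for these two weights over every excellent $X$ with a dimension function, mixed characteristic included. More precisely, we show that the last two columns of the $E_2$-page of the Chow-weight spectral sequence are the realizations of Chow motives that do not depend on $l$. For motives built from regular proper $X$-schemes with fibres of dimension at most one, we prove the conjecture for all weights. Over a Dedekind scheme this covers everything generated by relative curves.

As a consequence, perverse cohomology decides whether Weibel's vanishing bound for rational homotopy $K$-theory with supports can be improved by one or by two. It also computes the lowest group with support in a closed fibre. The proofs use intersection forms instead of weights of sheaves. The conjecture in general remains open.
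\end{abstract}

\tableofcontents

\section*{Introduction}

Weibel's question on the vanishing of $K_i(Y)$ for $i<-\dim Y$ was answered positively by Kerz, Strunk and Tamme \cite{kst}. It is natural to ask next which singularities attain this bound or come close to it.

Bondarko and Luzgarev \cite{bl} turned this into a question on weights. Let $f\colon Y\to X$ be of finite type. They showed that $f_*\q_Y$ has Chow weights $\ge -n$ exactly when the rational Borel--Moore homotopy $K$-groups of all the schemes $P\times_XY$ vanish below degree $-n$. They then conjectured that the weights of any constructible motive $M$ are visible in its realization. Precisely, $M$ should have weights $\ge -n$ as soon as the Chow-weight spectral sequence for its perverse $l$-adic cohomology has $E_2^{pq}=0$ for $p>n$ \cite[Conjecture 4.4.1(2)]{bl}.

A motive of ``dimension'' at most $r$ has weights $\ge -r$. For such motives the conjecture is proved in \cite[Theorem 4.4.2(6)]{bl} when $n\ge r-2$ and $X$ is a variety over a field. That argument uses the weights of perverse sheaves, and these are not available in mixed characteristic. Over a general base, \cite[Theorem 4.4.2(5)]{bl} gives a different criterion, in which the costalk at every point is tested.

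The present paper removes the restriction on $X$. We prove the conjecture for $n\ge r-2$ over every base for which it was stated. In fact we show that $M$ has a weight complex whose last two differentials vanish on perverse cohomology for all $l$ at once. So the last two columns of $E_2$ come from Chow motives that are independent of $l$. The same holds for all columns, and the conjecture holds for all $n$, when $M$ is built from regular proper $X$-schemes with fibres of dimension at most one (Theorem \ref{tmain}). For arbitrary $n$ we obtain the predicted bound outside a closed subset of dimension at most $r-n-3$ (Corollary \ref{ccodim}). The consequences for negative $K$-groups are given in Corollary \ref{ck}.

These results fall short of the whole conjecture, and we do not enlarge the known range of $n$ over a field. The next case $n=r-3$ would imply that a summand of the motive of a surface is zero whenever its cohomology is zero. This is a generalized form of Bloch's conjecture. A proof of Bloch's conjecture for complex surfaces with $p_g=0$ was announced in \cite{oai}, but we know of no proof for arbitrary summands.

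Our method is as follows. Suppose that a morphism $f\colon P\to Q$ of Chow motives is non-zero on perverse cohomology, and let $x$ be a generic point of the support of its image. If the local intersection forms of $P$ and $Q$ at $x$ are non-degenerate, then $f$ induces a non-zero map from the costalk of $P$ to the stalk of $Q$. For curves and surfaces this map is numerically non-trivial, and this allows us to split an isomorphism off $f$. For the motives that occur in the two lowest weights, non-degeneracy follows from the classical theorems of Mumford and Zariski on two-dimensional regular schemes, which hold in every characteristic.

Several ingredients come from earlier work. The use of intersection forms as a splitting criterion is due to de Cataldo and Migliorini \cite{dcm}. Decompositions of relative Chow motives by supports go back to Corti and Hanamura \cite{cha}. Minimal weight complexes were used by Wildeshaus \cite{wil} to detect the weights of motives of abelian type over fields and over bases of characteristic zero. Relative $1$-motives over a general base were studied by Pepin Lehalleur \cite{pl}. For complex varieties, the relation of negative $K$-theory to Hodge theory has recently been treated by Burke, Popa and Shen \cite{bps}.

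The paper is organized as follows.

In \S\ref{sprel} we recall the facts on motives and perverse sheaves that we use, and treat curves and surfaces over a field.

In \S\ref{scurves} we compute the local intersection forms of relative curves and prove a splitting theorem for morphisms of their motives.

In \S\ref{sdetect} we apply this theorem to weight complexes and to $K$-groups.

\section{Preliminaries: Beilinson motives, weights, and perverse sheaves}\label{sprel}

In \S\ref{smot} we fix notation and list the properties of the Chow weight structure that we need. In \S\ref{sreal} we recall the realization functor and the conjecture. In \S\ref{sfield} we prove a lemma on Chow motives over a field.

\subsection{Notation; motives and their weights}\label{smot}

All schemes are excellent, separated, noetherian and of finite dimension. An \emph{$X$-scheme} is always of finite type over $X$.

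The base $X$ carries a dimension function $\delta\colon X\to\z_{\ge0}$. This means that $\delta$ drops by exactly one under each immediate specialization. If $y$ is a point of an $X$-scheme $V$ lying over $x\in X$, we set $\delta(y)=\delta(x)+\operatorname{tr.deg.}k(y)/k(x)$. This is a dimension function on $V$ \cite[Exp.~XIV]{ilo}, and we write $\delta(V)$ for its maximum. Thus $\dim V\le\delta(V)$, and points with $\delta=0$ are closed. Over $\spe\z$ one can take for $\delta$ the dimension of the closure.

We write $DM_c(X)$ for the category of constructible Beilinson motives \cite{cd}. It is $\q$-linear and idempotent complete. We put $\tw j=(j)[2j]$, and $h(V)=v_!\q_V$ for an $X$-scheme $v\colon V\to X$.

Let $x\in X$, and let $z\colon Z\to X$ be the embedding of its closure. The restrictions of $z^*M$ and $z^!M$ to $x$ are denoted by $i_x^*M$ and $i_x^!M$. The natural map between them is $\nu\colon i_x^!M\to i_x^*M$.

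\begin{pr}\label{precall}
The following facts are known.
\begin{enumerate}
\item\label{isix} The categories $DM_c(-)$ admit the six operations and satisfy localization, continuity and absolute purity. Finite universal homeomorphisms induce equivalences, and the functors $i_x^*$ are jointly conservative. If $V$ is regular and connected, then $\enn(\q_V)=\q$.

\item\label{iw} $DM_c(X)$ carries the bounded Chow weight structure. There are no non-zero morphisms from weights $\le0$ to weights $\ge1$. The shift $[1]$ raises weights by one, while $\tw1$ and restriction to a local scheme of $X$ preserve them. The functors $f^*$ and $f_!$ preserve weights $\le0$, and $f^!$ and $f_*$ preserve weights $\ge0$. If $V$ is regular, then $\q_V$ has weight $0$. A motive $M$ has weights $\ge0$ if and only if all $i_x^!M$ do.

\item\label{iwc} Each $M$ has a weight complex $t(M)$. This is a bounded complex of weight zero motives, well defined up to homotopy equivalence. The motive $M$ has weights $\ge-n$ if and only if $t(M)$ is equivalent to a complex concentrated in degrees $\le n$. If $M$ lies in the envelope of some $M_a$ (that is, in their closure under extensions and retracts), then $t(M)$ lies in the envelope of the $t(M_a)$.
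\end{enumerate}
\end{pr}
\begin{proof}
For assertion \ref{isix} see \cite[\S4.3, \S14, \S15.2]{cd}. For assertion \ref{iw} see \cite[\S2.3]{brel} and \cite[Theorem 2.1.2, Remark 2.1.3(2)]{bl}. Assertion \ref{iwc} is contained in \cite[Proposition 1.4.1]{bl}.
\end{proof}

\begin{lem}\label{lext}
Let $Z$ be integral with generic point $x$. Assume that $M\in DM_c(Z)$ has weights $\le0$ and $N\in DM_c(Z)$ has weights $\ge0$. Then every morphism $i_x^*M\to i_x^*N$ extends to $Z$.
\end{lem}
\begin{proof}
By continuity it extends to a dense open subscheme. Let $i$ be the embedding of the complement. The obstruction to extending further lies in $\homm(i^*M,i^!N[1])$, and this group is zero for weight reasons.
\end{proof}

\subsection{On perverse cohomology and the weight detection conjecture}\label{sreal}

Throughout, $l$ is a prime invertible on $X$. The realization $R\colon DM_c(X)\to D^b_c(X,\ql)$ commutes with the six operations \cite[\S7.2]{cdet}. For a motive or a complex over a field, $H^m$ denotes geometric $l$-adic cohomology.

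We use the perverse $t$-structure attached to $\delta$; see \cite{gab} and \cite[\S4.4]{bl}. A complex $K$ lies in perverse degrees $\le0$ if every $i_x^*K$ lies in degrees $\le-\delta(x)$. It lies in perverse degrees $\ge0$ if every $i_x^!K$ lies in degrees $\ge-\delta(x)$. This $t$-structure is self-dual for the Verdier duality $D$ normalized by $\delta$. Finite direct images and passage to strict localizations are $t$-exact. If $V$ is regular and connected, then $\ql[\delta(V)]$ is perverse, and self-dual up to a twist. Here we rely on Gabber's purity and duality theorems \cite[Exp.~XVI, XVII]{ilo}.

For a motive $M$ we abbreviate $\ph^q(RM)$ to $\ph^q(M)$. The $E_2$-terms of its Chow-weight spectral sequence are the perverse sheaves
\[
E_2^{pq}(M)=H^p\bigl(\ph^q(t(M))\bigr),
\]
where $\ph^q$ is applied termwise. If $M$ has weights $\ge-n$, then $E_2^{pq}(M)=0$ for $p>n$. Conjecture 4.4.1(2) of \cite{bl} is the converse.

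\begin{defi}\label{dn}
For $r\in\z$ let $\nn_r(X)$ be the envelope of the motives $w_*\q_W\tw j[m]$, where $w\colon W\to X$ is a regular $X$-scheme, $j\in\z$, and $m\ge\delta(W)-r$.
\end{defi}

\begin{rema}\label{rn}
The case $(r,n)$ of the conjecture is stated in \cite{bl} for a class $\widetilde N'_r(X)$. By \cite[Theorems 3.2.5(2,3) and 3.4.2(II)]{bl}, this class is the envelope of certain twists of the $w_*\q_W[m]$ with $W$ regular and $\delta(W)+|m|\le r$. By the same theorems it contains $f_*\q_Y$ and $f_!\q_Y$ for every $X$-scheme $f\colon Y\to X$ with $\delta(Y)\le r$. Hence $\nn_r(X)$ contains $\widetilde N'_r(X)$ and these motives.
\end{rema}

\subsection{On curves and surfaces over a field}\label{sfield}

For a field $k$ let $\ch_i(k)$ be the category of retracts of finite sums of motives $h(V)\tw j$, where $V$ is regular and proper over $k$ and $\dim V\le i$.

\begin{lem}\label{lfield}
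Let $P\in\ch_2(k)$ and $Q\in\ch_1(k)$.
\begin{enumerate}
\item\label{ifa} Every endomorphism of $Q$ is algebraic over $\q$. If $H^*(Q)=0$, then $Q=0$.
\item\label{ifb} If $\varphi\colon P\to Q$ is non-zero on cohomology, then $\varphi\psi$ is not nilpotent for some $\psi\colon Q\to P$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $V$ be regular, connected and proper of dimension $\le2$. Resolve its singularities over the perfect closure of $k$. This gives a generically finite surjection $\pi\colon W\to V$, where $W$ is smooth projective over a finite purely inseparable extension of $k$. The unit $\q_V\to\pi_*\q_W$ splits generically. By Lemma \ref{lext} and the equality $\enn(\q_V)=\q$, it splits over $V$. So we may assume that $k$ is perfect and work with classical Chow motives.

\ref{ifa}. The motive $Q$ is finite-dimensional in the sense of Kimura, so its numerically trivial endomorphisms are nilpotent \cite[\S4 and Proposition 7.5]{kim}. The quotient of $\enn(Q)$ by these endomorphisms is a finite-dimensional algebra. Both claims follow.

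\ref{ifb}. It suffices to find $\psi$ such that $\varphi\psi$ has non-zero trace. We may look for $\psi$ over $\bar k$ and then average over the Galois group. So we need homological and numerical equivalence to agree on $T=S\times C$, where $S$ and $C$ are connected smooth projective over $\bar k$, $\dim S\le2$ and $\dim C\le1$.

Let $A^i$ be the $\q$-space of algebraic classes of codimension $i$ on $T$. The claim is trivial for $i=0$ and $i=\dim T$. For $i=1$ it is Matsusaka's theorem, and $A^1$ is finite-dimensional. There remains the case $\dim T=3$, $i=2$. The Lefschetz standard conjecture holds for curves and surfaces, and hence for $T$ \cite[\S2 and its appendix]{kle}. So multiplication by an ample class is a bijection $A^1\to A^2$. The pairing $A^1\times A^2\to\q$ has zero kernel in $A^1$, and is therefore perfect.
\end{proof}

\section{On motives of relative curves; splitting morphisms via intersection forms}\label{scurves}

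In \S\ref{sforms} we show that the local intersection forms of relative curves are non-degenerate and come from Chow motives over residue fields. In \S\ref{ssplit} we deduce our splitting theorem.

\subsection{Local intersection forms}\label{sforms}

\begin{defi}\label{dc}
Each of the following categories consists of the retracts of finite sums of motives $h(V)\tw j$, where $V$ is a regular proper $X$-scheme subject to the stated condition.
\begin{enumerate}
\item For $\cc_i(X)$: $\delta(V)\le i$.
\item For $\cf(X)$: all fibres of $V\to X$ have dimension at most one.
\item For $\cs(X)$: either $V$ is as for $\cf(X)$, or it is a surface over a closed point of $X$.
\end{enumerate}
\end{defi}

All these motives have weight zero. We have $\cc_1(X)\subset\cf(X)$. We also have $\cc_2(X)\subset\cs(X)$, because a connected regular $V$ with $\delta(V)\le2$ that has a two-dimensional fibre must lie over a point with $\delta=0$.

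Fix $x\in X$ and put $s=\delta(x)$. For $K\in D^b_c(X,\ql)$ set
\[
S^q(K)=H^{-s}(i_x^!\,\ph^qK),\qquad T^q(K)=H^{-s}(i_x^*\,\ph^qK).
\]
By the definition of the $t$-structure, $H^{q-s}(i_x^!\,\pt_{\le q}K)$ maps isomorphically to $H^{q-s}(i_x^!K)$. Likewise $H^{q-s}(i_x^*\,\pt_{\le q}K)$ maps isomorphically to $T^q(K)$. So $\nu$ has a functorial factorization
\begin{equation}\label{efact}
H^{q-s}(i_x^!K)\xrightarrow{\ \sigma\ }S^q(K)\xrightarrow{\ \beta\ }T^q(K)\xrightarrow{\ \tau\ }H^{q-s}(i_x^*K).
\end{equation}
If $K$ is a direct sum of shifted perverse sheaves, then $\sigma$ is surjective and $\tau$ is injective.

\begin{pr}\label{plocal}
Let $P\in\cs(X)$, $x\in X$, and $K=RP$.
\begin{enumerate}
\item\label{ila} The map $\beta$ is bijective for all $q$.
\item\label{ilb} There exist $P_x\in\ch_2(k(x))$ and $\gamma\colon P_x\to i_x^!P$ such that $\sigma\circ H^{q-s}(\gamma)$ is surjective for all $q$.
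\item\label{ilc} If $P\in\cf(X)$, there exist $P^x\in\ch_1(k(x))$ and $\rho\colon i_x^*P\to P^x$ such that $H^{q-s}(\rho)\circ\tau$ is injective for all $q$.
\end{enumerate}
\end{pr}
\begin{proof}
The assertions pass to sums, twists and retracts. So let $P=h(V)$, where $v\colon V\to X$ is as in Definition \ref{dc} and $V$ is connected. We replace $X$ by $\spe\mathcal O_{X,x}$ and $\delta$ by $\delta-s$, which only shifts the perverse degrees. Thus $x$ is closed and $s=0$.

If $V$ has become empty, there is nothing to prove. If $v(V)=\{x\}$, then all the maps in \eqref{efact} are bijective, and we take $P_x=P^x=h(V)$. From now on $v(V)$ is larger than $\{x\}$. Then the fibres of $v$ have dimension at most one, and $c=\delta(V)\ge1$. We claim the following.
\begin{quote}
$(*)$ The map $\sigma$ is surjective, $\beta$ is bijective and $\tau$ is injective. Moreover, $S^q(K)=T^q(K)=0$ unless $q=c=2$ and $\dim V_x=1$.
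\end{quote}

To prove $(*)$ we may replace $X$ by the Stein factorization of $v$, since finite direct images are $t$-exact. We may then pass to a strict localization at a point above $x$. So in Steps 1 and 2 the scheme $X$ is normal and strictly local, $V$ is regular and connected, and $v$ is surjective with geometrically connected fibres. We write $F$ for the closed fibre and omit Tate twists.

Suppose that $c=2$ and $\dim F=1$. Then $H^2_F(V,\ql)$ and $H^2(F,\ql)$ both have bases indexed by the components of $F$. Up to a rescaling of these bases, $\nu$ is given in degree $2$ by the intersection matrix of the components.

\emph{Step 1: $v$ is birational.} Let $y\in X$. If $\dim V_y=1$, then the closure of $V_y$ is a proper closed subset of $V$, so $\delta(y)+1\le c-1$. Thus $2\dim V_y\le c-\delta(y)$ for every $y$.

The stalk $i_y^*K$ lies in degrees $\le2\dim V_y$. By purity, $i_y^!K$ lies in degrees $\ge2(c-\delta(y)-\dim V_y)$. Hence $K[c]$ is perverse.

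Therefore only $q=c$ matters, and $S^c(K)=H^c_F(V,\ql)$, $T^c(K)=H^c(F,\ql)$. Both groups vanish unless $c\le2\dim F$, that is, unless $c=2$ and $\dim F=1$. In that case the intersection matrix is negative definite, by Mumford's theorem in the form of \cite[Lemma 14.1]{lip}. This proves $(*)$.

\emph{Step 2: the generic fibre of $v$ is a curve.} Now $\dim X=c-1\ge1$, and $F$ is a curve.

Choose a regular closed point $y$ of $F_{red}$. Choose $t\in\mathcal O_{V,y}$ that restricts to a uniformizer on $F_{red}$. Then $W=\spe\mathcal O_{V,y}/(t)$ is regular of dimension $c-1$. The zero locus of $t$ is quasi-finite over $X$ at $y$, and $X$ is henselian. So $w\colon W\to X$ is finite, and it is surjective for dimension reasons. As $X$ is normal, the composite $\ql\to K\to w_*\ql$ is split injective by the trace.

Put $A=\ql[c-1]$ on $X$. It is a retract of the self-dual perverse sheaf $w_*\ql[c-1]$, and so is $DA$. Thus $A$ and $DA$ are perverse of generic rank one. Their stalks at $x$ lie in degree $1-c<0$, and their costalks at $x$ lie in degree $c-1>0$.

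The self-dual complex $K[c]$ has $A[1]$ as a retract, and hence also $DA[-1]$. Since $\homm(A[1],DA[-1])=0$, we obtain a decomposition
\[
K[c]\cong A[1]\oplus DA[-1]\oplus K'.
\]
The generic fibre of $v$ is regular and geometrically connected, so it is geometrically irreducible. Its $H^0$ and $H^2$ are therefore accounted for by the first two summands. Thus the generic stalk of $K'$ lies in degree $1-c$. All its other stalks lie in degrees $\le2-c$. It follows that $K'$ lies in perverse degrees $\le0$.

So $\ph^1(K[c])=DA$, and the higher perverse cohomology of $K[c]$ vanishes. By duality $\ph^{-1}(K[c])\cong A$, and the lower perverse cohomology vanishes. But $\ph^{-1}(K[c])$ is also $A\oplus\ph^{-1}(K')$. Comparing the ranks of stalks gives $\ph^{-1}(K')=0$. Hence $K'=\ph^0(K[c])$ is perverse and self-dual.

Thus $K$ is a sum of shifted perverse sheaves, and $S^q(K)=T^q(K)=0$ for $q\ne c$. The spaces $S^c(K)=H^0(i_x^!K')$ and $T^c(K)=H^0(i_x^*K')$ are dual to each other. The second lies in $H^c(F,\ql)$, so both vanish if $c>2$.

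If $c=2$, then $X$ is a trait and $DA\cong A$. Let $m$ be the number of components of $F$. Then $\dim T^2(K)=m-1$. By Zariski's lemma \cite[Theorem 9.1.23]{liu}, the intersection matrix has rank $m-1$. Since $\nu$ factors through $\beta$, the map $\beta$ is bijective. This proves $(*)$, and with it assertion \ref{ila}.

\emph{Step 3: the motives $P_x$ and $P^x$.} We return to $X=\spe\mathcal O_{X,x}$. By $(*)$ we can take $P_x=P^x=0$ unless $c=2$ and $\dim V_x=1$.

In that case let $E$ be the normalization of the union of the one-dimensional components of $V_x$, and let $\varepsilon\colon E\to V$ be the natural map. As $E$ is projective over $k(x)$, the map $\varepsilon$ factors through a closed embedding into some $\mathbb P^N_V$. So $\varepsilon^!\q_V\cong\q_E\tw{-1}$ by absolute purity. The counit and the unit for $\varepsilon$ give morphisms
\[
\gamma\colon P_x=h(E)\tw{-1}\to i_x^!P,\qquad \rho\colon i_x^*P\to P^x=h(E).
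\]

The map $E\to(V_x)_{red}$ is an isomorphism outside finitely many closed points. These points have codimension $2$ in $V$. They contribute only in degree $4$ to the source and the target of $H^*(\gamma)$, so $H^2(\gamma)$ is bijective. The map $H^2(\rho)$ is bijective as well. By $(*)$, no other degree matters.
\end{proof}

\subsection{The splitting theorem}\label{ssplit}

\begin{lem}\label{lalg}
Let $Q\in\cf(X)$.
\begin{enumerate}
\item\label{iaa} Every endomorphism of $Q$ is algebraic over $\q$.
\item\label{iab} If $RQ=0$, then $Q=0$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $Q$ as a retract of a sum $\widetilde Q=\bigoplus h(V_a)\tw{j_a}$ as in Definition \ref{dc}(2). Normalizing the fibres of the $V_a$ gives, for each $x\in X$, a distinguished triangle
\begin{equation}\label{estalk}
N^1[-1]\to i_x^*\widetilde Q\to N^0,\qquad N^0\in\ch_1(k(x)),\quad N^1\in\ch_0(k(x)).
\end{equation}

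\ref{iaa}. Consider an endomorphism of a distinguished triangle. If polynomials $p_1$ and $p_2$ kill its two outer components, then $p_1p_2$ kills the middle one.

We may assume $Q=\widetilde Q$. Let $u\in\enn(Q)$. For weight reasons $i_x^*u$ extends to an endomorphism of \eqref{estalk}. So $i_x^*u$ is algebraic by Lemma \ref{lfield}(\ref{ifa}).

Now let $Z\subset X$ be closed and non-empty. By continuity, $u|_Z$ is algebraic over a non-empty open subset of $Z$. By noetherian induction we may assume that it is algebraic over the complement. The localization triangle then shows that $u|_Z$ is algebraic.

\ref{iab}. Suppose that $Q\ne0$. Choose $x$ such that $N=i_x^*Q\ne0$ and $\delta(x)$ is maximal. On $\spe\mathcal O_{X,x}$ the motive $Q$ is supported at $x$. So $N\cong i_x^!Q$, and $N$ has weight zero. The retraction $i_x^*\widetilde Q\to N$ therefore factors through $N^0$, whence $N\in\ch_1(k(x))$. By Lemma \ref{lfield}(\ref{ifa}) we get $H^*(N)\ne0$.
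\end{proof}

We call a morphism $f$ of motives \emph{perversely null} if $\ph^q(f)=0$ for all $q$ and all primes $l$ invertible on $X$.

\begin{theo}\label{tsplit}
Let $f\colon P\to Q$ be a morphism with $P\in\cs(X)$ and $Q\in\cf(X)$. Then there are decompositions $P\cong A\oplus P'$ and $Q\cong A\oplus Q'$ under which $f=\operatorname{id}_A\oplus f'$, with $f'$ perversely null.
\end{theo}
\begin{proof}
Assume that $\ph^q(f)\ne0$ for some $q$ and $l$. We first show that $f$ has a direct summand $\operatorname{id}_A$ with $A\ne0$.

Let $I$ be the image of $\ph^q(f)$. Let $x$ be a generic point of its support, and put $s=\delta(x)$. Then $I_x=H^{-s}(i_x^*I)=H^{-s}(i_x^!I)$ is non-zero. On perverse sheaves $H^{-s}i_x^*$ is right exact and $H^{-s}i_x^!$ is left exact. So $T^q(f)$ factors as
\[
T^q(RP)\twoheadrightarrow I_x\hookrightarrow S^q(RQ)\xrightarrow{\ \beta\ }T^q(RQ).
\]
By Proposition \ref{plocal}(\ref{ila}), $T^q(f)\neq0$.

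Take $\gamma\colon P_x\to i_x^!P$ and $\rho\colon i_x^*Q\to Q^x$ from Proposition \ref{plocal}, and set
\[
\varphi=\rho\circ i_x^*f\circ\nu\circ\gamma\colon P_x\to Q^x.
\]
By \eqref{efact}, $H^{q-s}(\varphi)$ is $T^q(f)$ preceded by a surjection and followed by an injection. So it is non-zero. Lemma \ref{lfield}(\ref{ifb}) gives $\psi\colon Q^x\to P_x$ such that $\varphi\psi$ is not nilpotent.

Let $z\colon Z\to X$ be the closure of $x$. The motive $z^*Q$ has weights $\le0$, and $z^!P$ has weights $\ge0$. By Lemma \ref{lext}, the morphism $\gamma\psi\rho$ extends to a morphism $z^*Q\to z^!P$. Let $g$ be the composite
\[
Q\to z_*z^*Q\to z_*z^!P\to P.
\]
Then $i_x^*(fg)=\theta\rho$, where $\theta=i_x^*f\circ\nu\gamma\psi$. Since $\rho\theta=\varphi\psi$ is not nilpotent, $u=fg$ is not nilpotent either.

By Lemma \ref{lalg}(\ref{iaa}) the algebra $\q[u]$ is finite-dimensional. So the ideal $u\q[u]$ contains a non-zero idempotent $e$. We can write $e=fg'$ for some $g'\colon Q\to P$. Let $A$ be the image of $e$. The restriction of $g'$ to $A$ is a section of $ef\colon P\to A$. So $P=A\oplus\ker(ef)$ and $Q=A\oplus\ker(e)$. The morphism $f$ respects these decompositions and is the identity on $A$.

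We now repeat this for the complementary summand of $f$, as long as that summand is not perversely null. To see that the process stops, fix one prime $l$. Choose a finite partition of $X$ into connected locally closed subschemes on which the cohomology sheaves of $RQ$ are lisse. The ranks of all retracts of $RQ$ are then constant on these subschemes. By Lemma \ref{lalg}(\ref{iab}), each step lowers the sum of these ranks for the remaining summand of $Q$.
\end{proof}

\section{Detecting weights; applications to negative $K$-groups}\label{sdetect}

In \S\ref{sshape} we describe the last three terms of the weight complex of a motive in $\nn_r(X)$. In \S\ref{smain} we prove the main theorem. In \S\ref{sk} we translate it into $K$-theory and discuss its limits.

\subsection{On the last terms of weight complexes}\label{sshape}

\begin{lem}\label{lshape}
Let $M\in\nn_r(X)$. Then $t(M)$ is homotopy equivalent to a bounded complex $C$ such that $C^p=0$ for $p>r$ and $C^{r-i}\in\cc_i(X)$ for $i=0,1,2$.
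\end{lem}
\begin{proof}
Let $\mathcal L$ be the class of bounded complexes equivalent to such a $C$. It is closed under $[1]$ and under extensions, and hence under cones.

We check that $\mathcal L$ is closed under retracts. Let $B\oplus B'\in\mathcal L$. The cone of the projector onto $B'$ is $B\oplus B[1]$, so this complex lies in $\mathcal L$. Consider the morphism $(B\oplus B[1])[2k-1]\to B\oplus B[2k-1]$ that is the identity on $B[2k-1]$ and zero elsewhere. Its cone is $B\oplus B[2k+1]$. By induction, $B\oplus B[2k+1]$ is equivalent to some $C$ of the required shape for every $k\ge0$. The cone of the inclusion $B[2k+1]\to C$ is equivalent to $B$. For large $k$ it has the same terms as $C$ in degrees $\ge r-2$. So $B\in\mathcal L$.

By Proposition \ref{precall}(\ref{iwc}) it remains to treat $M=w_*\q_W\tw j[m]$ with $W$ regular and $m\ge\delta(W)-r$. This motive has weights $\ge m$. So $t(M)$ can be placed in degrees $\le r-\delta(W)$, which settles the case $\delta(W)\ge3$.

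Let $\delta(W)\le2$. By Nagata's theorem and resolution for two-dimensional excellent schemes \cite{lipres}, $W$ is dense in a regular proper $X$-scheme whose boundary is a strict normal crossing divisor $\bigcup D_a$. Let $D_J$ denote the intersections of the $D_a$, with $D_\emptyset$ the whole compactification. By absolute purity, $w_*\q_W$ is a successive extension of the motives $h(D_J)\tw{-\#J}[\#J]$. Hence $t(M)$ can be chosen in degrees $\le r-\delta(W)$ with all terms in $\cc_{\delta(W)}(X)$. Such a complex lies in $\mathcal L$.
\end{proof}

\subsection{The main theorem}\label{smain}

Let $\mathcal D(X)$ be the thick triangulated subcategory of $DM_c(X)$ generated by $\cf(X)$. If $\delta(X)\le1$, then $\mathcal D(X)$ contains $h(Y)\tw j$ for every $X$-scheme $Y$ with fibres of dimension at most one. To see this, stratify $Y$ by regular schemes and compactify the strata as in the last proof.

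\begin{theo}\label{tmain}
Let $X$ be as in \S\ref{smot}, of any characteristic, and let $M\in DM_c(X)$.

I. Assume that $M\in\nn_r(X)$.
\begin{enumerate}
\item There exist $C^r\in\cc_0(X)$ and $C^{r-1}\in\cc_1(X)$ such that $E_2^{pq}(M)\cong\ph^q(C^p)$ for $p\in\{r-1,r\}$, all $q$, and all $l$.
\item Let $n\ge r-2$, and fix any $l$. Then $M$ has weights $\ge-n$ if and only if $E_2^{pq}(M)=0$ for all $p>n$ and all $q$.
\end{enumerate}

II. Assume that $M\in\mathcal D(X)$.
\begin{enumerate}
\item There exist $C^p\in\cf(X)$ such that $E_2^{pq}(M)\cong\ph^q(C^p)$ for all $p$, $q$ and $l$.
\item The equivalence in I.2 holds for every $n\in\z$.
\end{enumerate}
\end{theo}
\begin{proof}
Suppose that a differential of a complex has the form $\operatorname{id}_A\oplus d'$. Then the contractible complex $A\to A$ is a direct summand and can be discarded. This replaces two adjacent terms by retracts of them. So every perversely null differential stays perversely null.

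I.1. Take $C$ from Lemma \ref{lshape}. Apply Theorem \ref{tsplit} to $C^{r-1}\to C^r$ and discard the contractible summand. Then do the same for $C^{r-2}\to C^{r-1}$. The theorem applies because $\cc_2(X)\subset\cs(X)$ and $\cc_1(X)\subset\cf(X)$. Both differentials are now perversely null, which gives the claim.

I.2. The ``only if'' part is clear. Conversely, take $C$ as in the proof of I.1. The assumption gives $RC^p=0$ for $p>n$. So $C^p=0$ for these $p$ by Lemma \ref{lalg}(\ref{iab}). By Proposition \ref{precall}(\ref{iwc}), $M$ has weights $\ge-n$.

II. The homotopy category of bounded complexes over $\cf(X)$ is idempotent complete \cite[Theorem 2.8]{bs}. So by Proposition \ref{precall}(\ref{iwc}) the complex $t(M)$ can be chosen with terms in $\cf(X)$. Apply Theorem \ref{tsplit} to each differential in turn, and argue as above.
\end{proof}

By Remark \ref{rn}, assertion I.2 proves the cases $n\ge r-2$ of \cite[Conjecture 4.4.1(2)]{bl}. For smaller $n$ it gives the conjecture away from a small closed subset.

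\begin{coro}\label{ccodim}
Let $M\in\nn_r(X)$ and $n\in\z$. Assume that $E_2^{pq}(M)=0$ for all $p>n$ and all $q$. Then $M$ has weights $\ge-n$ outside a closed subset on which $\delta\le r-n-3$.
\end{coro}
\begin{proof}
Choose a weight truncation $u\colon w_{\le-n-1}M\to M$. Let $U$ be the set of points $x$ such that $M$ has weights $\ge-n$ on $X_x=\spe\mathcal O_{X,x}$. This condition says that $u$ vanishes on $X_x$, so $U$ is open by continuity. By Proposition \ref{precall}(\ref{iw}), $M|_U$ has weights $\ge-n$.

Let $x$ be a point with $s=\delta(x)\ge r-n-2$. Give $X_x$ the dimension function $\delta-s$. Restriction to $X_x$ maps $\nn_r(X)$ into $\nn_{r-s}(X_x)$. It is weight-exact, and $t$-exact up to a shift. Since $n\ge(r-s)-2$, Theorem \ref{tmain}(I.2) shows that $x\in U$.
\end{proof}

\subsection{An application to the two lowest negative $K$-groups}\label{sk}

Let $\kk_*=KH_*\otimes\q$ be rational homotopy invariant $K$-theory. For $X$-schemes $f\colon Y\to X$ and $P$, the Borel--Moore groups of \cite{bl} are
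\[
\kk_i^{BM,Y}(P\times_XY)\cong\bigoplus_{j\in\z}\homm\bigl(h(P)[i],f_*\q_Y\tw j\bigr);
\]
see \cite[Remark 1.2.2(4) and Proposition 4.1.1]{bl}. If $P$ is smooth over $X$, this is $\kk_i(P\times_XY)$.

\begin{coro}\label{ck}
Let $f\colon Y\to X$ be an $X$-scheme with $\delta(Y)\le r$, and put $E_2=E_2(f_*\q_Y)$.
\begin{enumerate}
\item\label{ika} For $n\ge\max(r-2,0)$ the following conditions are equivalent.
\begin{enumerate}
\item $E_2^{pq}=0$ for all $p>n$ and all $q$.
\item $\kk_i^{BM,Y}(P\times_XY)=0$ for all $i<-n$ and all $X$-schemes $P$.
\item For every smooth $X$-scheme $P$, the group $\kk_i(P\times_XY)$ vanishes for $i<-n$, and $\kk_{-n}(P\times_XY)\to\kk_{-n}(U\times_XY)$ is surjective for every open $U\subset P$.
\end{enumerate}
\item\label{ikb} If $x\in X$ has $\delta(x)=0$ and $G$ is the absolute Galois group of $k(x)$, then
\[
\kk_{-r}^{BM,Y}(Y_x)\otimes_\q\ql\cong\bigoplus_{j\in\z}\bigl(E_2^{r,2j}(j)_{\bar x}\bigr)^G.
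\]
\end{enumerate}
\end{coro}
\begin{proof}
The motive $M=f_*\q_Y$ lies in $\nn_r(X)$ by Remark \ref{rn}.

\ref{ika}. By \cite[Theorem 2.2.1 and Remark 4.1.4]{bl}, each of (b) and (c) says that $M$ has weights $\ge-n$. Now apply Theorem \ref{tmain}(I.2).

\ref{ikb}. Let $C$ be the complex from the proof of Theorem \ref{tmain}(I.1), and put $N=h(x)\tw{-j}$. The motive $N$ has weight zero and $M$ has weights $\ge-r$. So the two lowest weight decompositions of $M$ give
\[
\homm(N[-r],M)\cong\operatorname{coker}\bigl(\homm(N,C^{r-1})\to\homm(N,C^r)\bigr).
\]
Both $N$ and $C^r$ are sums of twisted Artin motives at closed points. The realization is faithful on such motives, and their perverse cohomology is their ordinary cohomology. As $C^{r-1}\to C^r$ is perversely null, the map in the formula is zero.

Finally, $\homm(N,C^r)\otimes\ql$ is the space of $G$-invariants of $H^{2j}(i_x^*C^r)(j)$. This representation is the stalk of $E_2^{r,2j}(j)$ at $\bar x$.
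\end{proof}

\begin{rema}
\begin{enumerate}
\item A simple example shows where the intersection forms enter. Let $X$ be normal and strictly local of dimension two, with closed point $x$ and $\delta(x)=0$. Let $V\to X$ be a resolution whose exceptional divisor $\bigcup E_a$ has strict normal crossings and dual graph $\Gamma$. A weight complex of $\q_X$ is
\[
h(V)\oplus h(x)\to\bigoplus_a h(E_a)\to\bigoplus_{a<b}h(E_a\cap E_b).
\]
The only terms with $p>0$ that can be non-zero are $E_2^{2,0}=H^1(\Gamma,\ql)$ and $E_2^{1,1}=\bigoplus H^1(E_a,\ql)$.

The term $E_2^{1,2}$ vanishes for a formal reason: the perverse sheaf $\ph^2(h(V))$ surjects onto its top stalk. The matching motivic statement is that $h(V)\to\bigoplus h^2(E_a)$ splits. This is not formal, as it holds because the intersection matrix is invertible.

\item The bound $n\ge r-2$ cannot be lowered without new results on cycles. Let $X$ be the spectrum of a field with $\delta=0$, and let $N\in\ch_2(k)$ have zero cohomology. Then $N[2-r]$ lies in $\nn_r(X)$, has weight $2-r$, and has $E_2=0$. So the case $n=r-3$ of the conjecture forces $N=0$.

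\item The proof of Theorem \ref{tsplit} uses three properties of $P$ and $Q$. They are the local statements of Proposition \ref{plocal}, the equality of homological and numerical equivalence behind Lemma \ref{lfield}(\ref{ifb}), and the consequences of finite-dimensionality in Lemma \ref{lalg}. The last two are expected for all Chow motives, by the standard conjectures and Kimura's conjecture over fields. The first is a local form of the decomposition theorem. We do not prove it in mixed characteristic for fibres of higher dimension.
\end{enumerate}
\end{rema}

\end{document}
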